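\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\newtheorem*{Theorem*}{Theorem 4.3}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{conv}[Theorem]{Convention}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Wp}{W(\overline{\mathbb{F}}_p)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}

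\begin{document}
\title{{\bf On the non-existence of maximal Cohen-Macaulay modules over non-Abelian extensions of regular local rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \vspace{-0.5in}

\begin{abstract}
\noindent Let $S$ be a complete regular local ring and $R$ its integral closure in a finite Galois extension of its quotient field. Roberts proved that $R$ is Cohen-Macaulay when the Galois group is Abelian of order invertible in $S$. We prove a strong converse: for every non-Abelian finite group $G$ and all large $m$, there is an extension with group $G^m$ over $S=\C[[x_1,\dots,x_4]]$ for which $R$ has no maximal Cohen-Macaulay module of any rank. Hence the Abelian groups form the largest product-closed class of Galois groups for which Hochster's conjecture holds in equal characteristic zero. For every prime $p$, we also show that the conjecture fails for a two-step tower of $p$-th roots over an unramified regular local ring of mixed characteristic $p$.
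\\
\textbf{Classification Codes}: 13B05, 13B22, 13C14, 13D22, 13H05, 14J60.
\end{abstract}

\section{Introduction}
Hochster's small Cohen-Macaulay conjecture \cite{Ho} asserts that a complete local domain has a finitely generated maximal Cohen-Macaulay (MCM) module. Any such domain is contained, as a module finite subring, in the integral closure $R$ of a complete regular local ring $S$ in a finite normal extension $K$ of $L=\Frac(S)$. One can therefore study the conjecture one Galois group at a time. The purpose of this article is to determine how far that approach can go.

Its starting point is the theorem of Roberts \cite{Ro}: if $K/L$ is Abelian of degree invertible in $S$, then $R$ is Cohen-Macaulay. Without the condition on the degree $R$ need not be Cohen-Macaulay \cite{Ko}, but MCM modules have nevertheless been constructed for many radical and Abelian extensions in mixed characteristic, see \cite{Ka,Sr1,Sr2,KS1,KS2}. It is natural to hope that such constructions can be iterated, so as to reach radical towers and nilpotent or solvable groups.

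The general conjecture was recently disproved. Anghel \cite{An1,An2} showed that the section ring of a smooth complex surface with an ample, globally generated divisor $H$ has no graded MCM module if the signature satisfies $\sigma>H^2$, and found such surfaces among Hirzebruch's Kummer covers of the plane. Non-existence over the completed ring was proposed by Chen \cite{Ch} when the canonical class is numerically $4H$, and obtained in \cite{OAI} when $\sigma>2H^2$; see \cite{An3} for a survey and for higher dimensions. These criteria say nothing about the Galois group over a regular subring, and so do not locate the boundary between Roberts's theorem and the counterexamples.

We show that, for classes of groups closed under products, the boundary is Roberts's theorem itself. Call a finite extension $K$ of $L$ \emph{obstructed over $S$} if the integral closure of $S$ in $K$ has no MCM module. Our main result is
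\begin{Theorem*}
\leavevmode
\begin{enumerate}
\item Let $G$ be a non-Abelian finite group of exponent $e$ and set $n=6e^3+3$.
\begin{enumerate}
\item Some subgroup of $G\times(\Z/e)^n$ is the Galois group of an obstructed extension over $\C[[x,y,z]]$. The same holds over $\Wp[[x,y,z]]$ for every prime $p\nmid |G|$.
\item Every finite group containing $G\times(\Z/e)^n$ is the Galois group of an obstructed extension over $\C[[x_1,\dots,x_4]]$. This applies to $G^m$ for all large $m$.
\end{enumerate}
\item Let $\mathcal{C}$ be a class of finite groups closed under finite direct products. No group in $\mathcal{C}$ is the Galois group of an obstructed extension over a complete regular local ring containing $\mathbb{Q}$ if and only if every group in $\mathcal{C}$ is Abelian.
\item Let $p$ be any prime and let $S$ be $\Wp[[x,y,z]]$ or $\C[[x,y,z]]$. There are linear forms $\ell_1,\dots,\ell_m\in S$ and an element $\theta\in S[\sqrt[p]{\ell_1},\dots,\sqrt[p]{\ell_m}]$ such that
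\[L(\sqrt[p]{\ell_1},\dots,\sqrt[p]{\ell_m})(\sqrt[p]{\theta})\]
is obstructed over $S$. One can take $m=18$ if $p=2$, and $m=6p^3+3$ if $p$ is odd.
\end{enumerate}
\end{Theorem*}
Here $\Wp$ is the ring of Witt vectors, so the base in mixed characteristic is unramified. The theorem shows that the conjecture fails for groups of nilpotency class two and for metabelian groups. It does not decide the case of an individual small group such as $S_3$, see \ref{open}.

The method is as follows. We adjoin $e$-th roots of $3N$ linear forms whose lines have $N^2$ triple points. This gives a complete intersection surface whose singularities are cones over the Fermat curve. Its resolution has large positive signature when $e\geq3$, but this causes no obstruction, since the singular points contribute a compensating amount to the Euler characteristic of a sheaf. We then pull back a non-trivial \'etale cover of the Fermat curve; every non-Abelian group supplies one. The main point (\ref{fermat} and \ref{local}) is that afterwards \emph{every} sheaf, of any rank, falls short of this compensation by a fixed amount at each singular point. The total shortfall grows like $N^2$, while the remaining terms grow like $N$.

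Several tools come from earlier work. The Kummer covers are Hirzebruch's \cite{Hi}. The use of Bogomolov's inequality against MCM modules, and of variances of splitting types, follows \cite{An2}. Extending a module across the exceptional divisor and normalizing it by elementary transformations is the method of \cite{Ch,OAI}, which goes back to \cite{La,CS}. The passage to larger groups is a patching argument in the manner of \cite{Ha}. We give proofs in the forms needed here, so that no result from the recent preprints is assumed.

Section 2 fixes notation and describes the Kummer surface. In section 3 we construct the integral closures without MCM modules, see \ref{etale} and \ref{square}. In section 4 we pass to mixed characteristic and to larger groups, and prove \ref{main}.

\section{Preliminaries}
Rings are commutative and Noetherian, except for matrix rings. Sheaves are coherent and varieties are defined over $\C$ unless stated otherwise.
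\begin{conv}\label{notation}
\leavevmode
\begin{enumerate}
\item An \textbf{MCM module} over a local ring $R$ is a nonzero finitely generated module of depth $\dim R$.
\item Put $S_0=\C[x,y,z]$ and $L_0=\Frac(S_0)$. If $R_0$ is a positively graded normal domain, finite over the graded subring $S_0$, put $\widehat{R_0}=R_0\otimes_{S_0}\C[[x,y,z]]$. This is the completion of $R_0$ at its vertex, and is a normal local domain by excellence. It is therefore the integral closure of $\C[[x,y,z]]$ in its quotient field.
\item Let $X$ be a normal projective variety of dimension $d\in\{1,2\}$ with an ample line bundle $h$. The \textbf{slope} of a torsion-free sheaf $F$ of rank $r>0$ is $\mu(F)=c_1(F)\cdot h^{d-1}/(r\,h^d)$. Thus $\mu(F\otimes h)=\mu(F)+1$. Semistability refers to $\mu$.
\item If the Harder-Narasimhan (HN) quotients of $F$ have ranks $r_i$ and slopes $\mu_1>\dots>\mu_m$, set
\[\Var(F)=\sum_i \frac{r_i}{r}\,(\mu_i-\mu(F))^2 .\]
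On $(\PP^1,\OO(1))$, $\Var(\bigoplus\OO(a_j))$ is the variance of the integers $a_j$.
\item For a real number $a$, $\|a\|$ is its distance to $\Z$ and $a_+=\max(a,0)$. The signature of a smooth projective surface $Y$ is $\sigma(Y)=K_Y^2-8\chi(\OO_Y)=(K_Y^2-2c_2(Y))/3$.
\end{enumerate}
\end{conv}

\begin{rem}\label{matrices}
Let $R$ be a domain that is a finite extension of a complete regular local ring $S$. By the Auslander-Buchsbaum formula, an MCM $R$-module is a nonzero $R$-module that is finite and free over $S$. So one exists if and only if there is an $S$-algebra map $R\to\Mat_n(S)$ for some $n\geq1$. In particular, $\widehat{R_0}$ has an MCM module if and only if there is an $S_0$-algebra map $R_0\to\Mat_n(\C[[x,y,z]])$ for some $n\geq 1$.
\end{rem}

\begin{rem}\label{convex}
Suppose $F$, as in \ref{notation}(4), has a filtration whose quotients are torsion-free and semistable of ranks $\rho_j$ and slopes $\lambda_j$, in any order. Then
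\[\sum_i r_i\,\varphi(\mu_i)\leq\sum_j\rho_j\,\varphi(\lambda_j)\quad\text{for every convex function }\varphi .\]
To see this, list each $\lambda_j$ with multiplicity $\rho_j$. If $F'\subseteq F$ has rank $t$, the induced filtration shows that $t\mu(F')$ is at most the sum of the $t$ largest entries, with equality for $F'=F$. Hence this list majorizes the list of HN slopes, and Karamata's inequality applies.
\end{rem}

\begin{Proposition}[Bogomolov]\label{bog}
Let $Y$ be a smooth projective surface and $h$ a nef line bundle with $h^2>0$. Let $\cF$ be a vector bundle of rank $r$ that is semistable with respect to $h$. Then
\[\frac{\chi(\cF)}{r}\leq\frac12\Big(\frac{c_1(\cF)}{r}-\frac{K_Y}{2}\Big)^2-\frac{\sigma(Y)}{8}.\]
\end{Proposition}
\demo By Riemann-Roch, the right side minus the left side is $\Delta/2r^2$, where $\Delta=2rc_2(\cF)-(r-1)c_1(\cF)^2$. If $\Delta<0$, then by \cite[Theorem 7.3.3]{HL} there is a subsheaf $\cF'$, of rank $r'$, such that $c_1(\cF')/r'-c_1(\cF)/r$ has positive square and positive degree on ample divisors. By the Hodge index theorem this class has positive degree on $h$, contradicting semistability.
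\QED

\begin{rem}\label{signature}
We use Hirzebruch's formula for the signature of a branched cover. Let $Y\to P$ be a finite map of degree $d$ of smooth projective surfaces, \'etale outside a simple normal crossing divisor $D=\sum D_i$. Assume that it has the local analytic form $(a,b)\mapsto(a^e,b)$ over the smooth points of $D$, and $(a,b)\mapsto(a^e,b^e)$ over the nodes. Then
\[\sigma(Y)=d\Big(\sigma(P)-\frac{1-e^{-2}}{3}\sum_i D_i^2\Big).\]
Indeed, $\mathrm{ch}_2(\Omega_P^1(\log D))=\frac32\sigma(P)-\frac12\sum D_i^2$. This bundle pulls back to the corresponding logarithmic bundle on $Y$, and the reduced preimage of $D_i$ is smooth with self-intersection $dD_i^2/e^2$.
\end{rem}

For the next lemma, let $Z$ be a normal integral Noetherian scheme and $E\subset Z$ an effective Cartier divisor. Assume that $E$ is a normal projective curve or surface and that $h=\OO_Z(-E)|_E$ is ample. Fix a nonzero reflexive sheaf on $Z$, of rank $r$. A \textbf{lattice} is a reflexive sheaf on $Z$ identified with the given one on $Z\setminus E$. A lattice $\cM$ has depth at least two at the non-generic points of $E$, so $\cM|_E$ is torsion-free. The numbers $\Var(\cM|_E)$ are non-negative and have a common denominator, so their minimum is attained.

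\begin{Lemma}[cf.\ \cite{CS,Ch,OAI}]\label{lattice}
Let $\cM$ be a lattice for which $\Var(\cM|_E)$ is minimal, and let $r_i,\mu_i$ be the ranks and slopes of the HN quotients of $\cM|_E$. For every real number $c$ the following hold.
\begin{enumerate}
\item There is a lattice whose restriction to $E$ has a filtration with torsion-free semistable quotients of ranks $r_i$ and slopes $\lambda_i$, where $\lambda_i-\mu_i\in\Z$ and $|\lambda_i-c|\leq\frac12$.
\item $\Var(\cM|_E)\leq\sum_i\frac{r_i}{r}\|\mu_i-c\|^2$.
\end{enumerate}
\end{Lemma}
\demo Let $F_1\subset\dots\subset F_m=F=\cM|_E$ be the HN filtration and put $\cM_j=\ker(\cM\to F/F_j)$. Since $F/F_j$ is torsion-free on $E$, the depth lemma shows that $\cM_j$ is a lattice. The inclusions $\cM(-E)\subseteq\cM_j\subseteq\cM$ give an exact sequence
\[0\to (F/F_j)\otimes h\to\cM_j|_E\to F_j\to0.\]
So $\cM_j|_E$ has a filtration with semistable quotients whose slopes, up to order, are $\mu_1,\dots,\mu_j,\mu_{j+1}+1,\dots,\mu_m+1$. Twisting by $\OO_Z(-kE)$ adds $k$ to each of them.

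We claim that $\mu_1-\mu_m\leq1$. Otherwise $\mu_m<\mu(F)-\frac12$ or $\mu_1>\mu(F)+\frac12$. In the first case $\cM_{m-1}$ replaces $\mu_m$ by $\mu_m+1$, and in the second $\cM_1(E)$ replaces $\mu_1$ by $\mu_1-1$. Either change strictly lowers the mean square distance of the slopes from $\mu(F)$. By \ref{convex} the new lattice has smaller variance, a contradiction.

Now put $k_i=\lceil c-\frac12-\mu_i\rceil$. By the claim, $k_1\leq\dots\leq k_m\leq k_1+1$. If $j$ is the largest index with $k_j=k_1$, then $\cM_j(-k_1E)$ satisfies (1) with $\lambda_i=\mu_i+k_i$. By \ref{convex} its variance is at most $\sum\frac{r_i}{r}(\lambda_i-c)^2$, and (2) follows from minimality.
\QED

\begin{conv}\label{net}
The following notation is used in the rest of the paper. Fix integers $e,N\geq2$. We take a $3$-net of lines coming from the group law of a nodal cubic (cf.\ \cite{Yu}). For $t\in\C^*$ consider the line
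\[(t^3-1)z-t^2x+ty=0\]
in $\PP^2$. Reading the left side as a polynomial in $t$, we see that no four of these lines meet, and that three distinct ones meet exactly when their parameters have product $1$. Choose three families of $N$ lines, with parameters
\[2\zeta,\qquad 3\zeta,\qquad \zeta/6\qquad(\zeta^N=1).\]
Three of these lines can meet only if they belong to different families, and two lines from different families always meet on a line of the third. So there are $N^2$ triple points, each line contains $N$ of them, and all other intersections are nodes.

Let $\ell_1,\dots,\ell_{3N}$ be linear forms defining the lines, with coefficients in the $N$-th cyclotomic field. Let $f_i$ be the product of the forms in the $i$-th family. The curves $f_1=0$ and $f_2=0$ meet transversally in the triple points, so $(f_1,f_2)$ is a radical ideal and contains $f_3$. After rescaling two of the forms we may assume that
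\[f_1+f_2=f_3.\]
Put
\[A=S_0[\omega_1,\dots,\omega_{3N}]/(\omega_j^e-\ell_j),\qquad \deg\omega_j=1,\]
and let $U_i$ be the product of the $\omega_j$ in the $i$-th family. Then $U_1^e+U_2^e=U_3^e$. Let $C$ be the Fermat curve $u_1^e+u_2^e=u_3^e$. Let $X_0=\Proj A\subset\PP^{3N-1}$, and write $h$ for $\OO_{X_0}(1)$ and for its pullbacks. Finally, let $Y_0$ be the blow-up of the singular points of $X_0$.
\end{conv}

\begin{Lemma}[cf.\ \cite{Hi}]\label{kummer}
The ring $A$ is a normal complete intersection domain, and $h^2=e^{3N-3}$ on $X_0$. Moreover:
\begin{enumerate}
\item $X_0$ has $N^2e^{3N-4}$ singular points, namely the common zeros of $U_1,U_2,U_3$. At each of them, the dehomogenized $U_i$ identify the germ of $X_0$ with the vertex of the affine cone over $C$.
\item $Y_0$ is smooth, and $(U_1:U_2:U_3)$ is a morphism $Y_0\to C$. It maps each exceptional curve isomorphically onto $C$ and identifies its conormal bundle with $\OO_C(1)$.
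\item $\sigma(Y_0)=e^{3N-3}\big(\frac{1}{3}N^2(e^2-4)-N(e^2-1)+e^2\big)$.
\end{enumerate}
\end{Lemma}
\demo The $\ell_j$ span the linear forms, so $A$ is defined by $3N-3$ linear relations among the $\omega_j^e$. The map $X_0\to\PP^2$ has degree $e^{3N-1}$. Away from the triple points it is \'etale or has one of the local forms in \ref{signature}, so $X_0$ is smooth there. At a triple point, the dehomogenized $f_1,f_2$ are local coordinates. Each local sheet of $X_0$ is obtained by adjoining $e$-th roots of $f_1$, $f_2$ and $f_1+f_2$. It is thus the cone over $C$ and has degree $e^3$. This proves (1), and $A$ is normal by Serre's criterion, hence a domain as it is positively graded. The blow-up of the cone is the total space of $\OO_C(-1)$, which gives (2).

Let $P$ be the blow-up of $\PP^2$ at the triple points. Then $Y_0\to P$ is as in \ref{signature}, with $D$ consisting of $3N$ strict transforms of self-intersection $1-N$ and $N^2$ exceptional curves. Since $\sigma(P)=1-N^2$ and $\sum D_i^2=3N-4N^2$, we get (3).
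\QED

\section{Integral closures without MCM modules}
In this section we show that certain extensions of $A$, \'etale in codimension one, have no MCM module after completion. We first attach to an arbitrary MCM module, not assumed to be graded, a semistable sheaf with non-negative Euler characteristic.

\begin{Proposition}\label{euler}
Let $X$ be a normal projective surface and $h$ an ample line bundle with a nonzero section. Let $R$ be the completion of $R_0=\bigoplus_{j\geq0}H^0(X,h^j)$ at the vertex. If $R$ has an MCM module, then for every real number $c$ there is a nonzero semistable reflexive sheaf $F$ on $X$ with
\[|\mu(F)-c|\leq\tfrac12\qquad\text{and}\qquad\chi(F)\geq0 .\]
\end{Proposition}
\demo Let $Z\to\Spec R$ be the base change of $\Spec_X(\bigoplus_{j\geq0}h^j)\to\Spec R_0$. It is projective, and is an isomorphism over the punctured spectrum $U$. The scheme $Z$ is normal, and $Z\setminus U$ is a Cartier divisor $E\simeq X$ with conormal bundle $h$. An MCM module $M$ is reflexive, so we may consider lattices $\cM$ extending $M|_U$. We show that every lattice satisfies
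\begin{equation}\label{chi}
\chi(\cM|_E)\geq0 .
\end{equation}
This suffices. Indeed, for the lattice of \ref{lattice}(1), one of the semistable quotients then has $\chi\geq0$. Passing to its double dual preserves slope and semistability, and does not decrease $\chi$.

Choose $0\neq s\in H^0(X,h)\subset R$ and put $\overline M=M/sM$. This module has depth two, so $H^0(U,\overline M)=\overline M$. For a sheaf $\cG$ on $Z$ extending $\overline M|_U$, we therefore have a restriction map $\rho:H^0(Z,\cG)\to\overline M$. Set
\[\chi'(\cG)=\len\ker\rho-\len\coker\rho-\len H^1(Z,\cG)+\len H^2(Z,\cG).\]
All these lengths are finite, and $H^3(Z,-)=0$ because the fibres of $Z$ over $\Spec R$ have dimension at most two. Since $s$ vanishes on $E$, we may put $\cN=\cM(-E)/s\cM$. The exact sequence $0\to\cN\to\cM/s\cM\to\cM|_E\to0$ gives
\[\chi'(\cM/s\cM)=\chi'(\cN)+\chi(\cM|_E).\]

We have $\chi'(\cM/s\cM)=0$. To see this, let $M_0=H^0(Z,\cM)$, a submodule of finite colength in $M$, and write $H^i=H^i(Z,\cM)$. The map $M_0/sM_0\to\overline M$ has the same kernel and cokernel as multiplication by $s$ on $M/M_0$, so these have equal length. By the long exact sequence for multiplication by $s$ on $\cM$, it follows that $\chi'(\cM/s\cM)$ equals
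\[\sum_{i=1}^2(-1)^{i+1}\big(\len(0:_{H^i}s)-\len(H^i/sH^i)\big),\]
which is zero because $H^1$ and $H^2$ have finite length.

On the other hand $\chi'(\cN)\leq0$. Locally along $E$ write $s=ts'$, where $t$ defines $E$ and $s'$ restricts to a local equation of the divisor of $s$ on $X$. Then $\cN\simeq\cM/s'\cM$ locally. As $\cM|_E$ is torsion-free, $t,s'$ is a regular sequence on $\cM$ at their common zeros, and so is $s',t$. Thus $\cN$ has no nonzero sections supported on $E$, which means that $\rho$ is injective for $\cN$. Also $H^2(Z,\cN)=0$, since the support of $\cN$ meets $E$ in dimension at most one. This proves (\ref{chi}).
\QED

For the next three statements, assume $e\geq3$ and fix a connected \'etale cover $\psi:C'\to C$ of degree $\delta\geq2$. Let $\pi_0:C\to\PP^1$ be the projection $(u_1:u_2)$ and put $\pi=\pi_0\psi$. Slopes on $C$ and $C'$ are taken with respect to the pullback $\OO(1)$ of $\OO_{\PP^1}(1)$, which has degree $e$ and $\delta e$ respectively. Set
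\[v=\frac{e^2-1}{12}.\]
This is the variance of $\pi_{0*}\OO_C=\bigoplus_{i=0}^{e-1}\OO(-i)$. We show that bundles on $C'$ stay uniformly below it.

\begin{Lemma}\label{fermat}
Let $\cF$ be a semistable bundle on $C'$ of slope $s$, and put $q=\|s\|(1-\|s\|)$. Then $\mu(\pi_*\cF)=s-\frac{e-1}{2}$ and
\[\Var(\pi_*\cF)\leq v-\max\Big(q,\ \frac1e-q\Big).\]
\end{Lemma}
\demo After a twist we may assume $0\leq s<1$, so that $q=s(1-s)$. Let $r$ be the rank of $\cF$ and write $\pi_*\cF=\bigoplus_{j=1}^n\OO(a_j)$, where $n=r\delta e$.

The bundle $\cG=\psi_*\cF$ has slope $s$. It is semistable, since its pullback to a Galois closure of $\psi$ is a direct sum of pullbacks of $\cF$, and pullback preserves semistability in characteristic zero. Let $\zeta$ be a primitive $e$-th root of unity and $\tau$ the automorphism $u_3\mapsto\zeta u_3$ of $C$. The fibre product $C\times_{\PP^1}C$ is the divisor $\prod_{i=0}^{e-1}(w-\zeta^iu_3)=0$ in the total space of $\OO_C(1)$, with fibre coordinate $w$. Its components are the graphs of the $\tau^i$. Filter its structure sheaf by the ideals generated by the partial products. By flat base change, $\pi_0^*\pi_{0*}\cG=\bigoplus\OO_C(a_j)$ then has a filtration with quotients $(\tau^i)^*\cG\otimes\OO_C(-i)$, $0\leq i\leq e-1$. These are semistable of slope $s-i$. Hence $a_j\leq s<1$ for all $j$, and \ref{convex} gives
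\begin{equation}\label{major}
\frac1n\sum_j\varphi(a_j)\leq\frac1e\sum_{i=0}^{e-1}\varphi(s-i)\qquad\text{for convex }\varphi .
\end{equation}
Linear functions $\varphi$ give the formula for $\mu(\pi_*\cF)$.

Let $\varphi_0$ be the piecewise linear function that interpolates $a\mapsto a^2$ at the points of $s+\Z$. For an integer $a$ we have $\varphi_0(a)=a^2+q$. Applying (\ref{major}) to $\varphi_0$ and subtracting the square of the common mean yields $\Var(\pi_*\cF)\leq v-q$.

The slope of $\varphi_0$ jumps by $2$ at $s-1$, so $\varphi_0(a)-2(a-s+1)_+$ is also convex. Since all $a_j\leq0$, exactly $h^0(\cF)$ of them are zero, and $\sum_j(a_j-s+1)_+=(1-s)h^0(\cF)$. Thus (\ref{major}) gives
\begin{equation}\label{second}
\Var(\pi_*\cF)+q-2(1-s)\frac{h^0(\cF)}{n}\leq v-\frac2e .
\end{equation}
Now we use $\delta\geq2$. If $D$ is an effective divisor of degree $\lfloor s\delta e\rfloor+1$ on $C'$, then $\cF(-D)$ is semistable of negative slope and has no sections. Therefore $h^0(\cF)\leq r(1+s\delta e)$, and
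\[(1-s)\frac{h^0(\cF)}{n}\leq(1-s)\Big(\frac1{\delta e}+s\Big)\leq\frac1{2e}+q .\]
Substituting in (\ref{second}) gives $\Var(\pi_*\cF)\leq v-\frac1e+q$.
\QED

\begin{Lemma}\label{local}
Let $E\simeq C'$ be a curve with conormal bundle $\OO(1)$ on a smooth surface $Y$. Let $\cF$ be a vector bundle on $Y$ that minimizes $\Var(\cF|_E)$ among the lattices extending $\cF|_{Y\setminus E}$. Then
\[\Var(\pi_*(\cF|_E))\leq v-\frac1{8e}.\]
\end{Lemma}
\demo Let $\cF_i$ be the HN quotients of $\cF|_E$, with slopes $s_i$, and let $w_i$ be their ranks divided by the rank of $\cF$. Put $b_i=\|s_i\|$. The bundle $\pi_*(\cF|_E)$ is filtered by the $\pi_*\cF_i$, which have slopes $s_i-\frac{e-1}2$. By \ref{convex},
\[\Var(\pi_*(\cF|_E))\leq\Var(\cF|_E)+\sum_iw_i\Var(\pi_*\cF_i).\]
Apply \ref{lattice}(2) with $c=0$ and with $c=\frac12$, and average the two inequalities with weights $1-\frac1{2e}$ and $\frac1{2e}$. As $\|s_i-\frac12\|=\frac12-b_i$, we get
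\[\Var(\cF|_E)\leq\sum_iw_i\Big(b_i^2-\frac{1}{2e}\Big(b_i-\frac14\Big)\Big).\]
In view of \ref{fermat}, it remains to check that for $0\leq b\leq\frac12$ and $q=b(1-b)$,
\[\max\Big(q,\frac1e-q\Big)-b^2+\frac1{2e}\Big(b-\frac14\Big)\geq\frac1{8e}.\]
If $b\geq\frac14$, the left side is at least $b(1-2b)+\frac1{2e}(b-\frac14)$. This is concave in $b$, with values $\frac18$ and $\frac1{8e}$ at $b=\frac14$ and $b=\frac12$. If $b\leq\frac14$, the maximum is at least
\[\frac34q+\frac14\Big(\frac1e-q\Big)=\frac q2+\frac1{4e}\geq b^2+\frac1{4e},\]
while the last term is at least $-\frac1{8e}$.
\QED

We regard $\C(C)$ as a subfield of $\Frac(A)$ through \ref{kummer}(2).
\begin{Proposition}\label{etale}
Assume $e\geq3$ and $N\geq2e^3$. Then $K_0=\Frac(A)\otimes_{\C(C)}\C(C')$ is a field. If $R_0$ is the integral closure of $S_0$ in $K_0$, then $\widehat{R_0}$ has no MCM module.
\end{Proposition}
\demo The proof has three steps:
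\begin{enumerate}
\item We realize $R_0$ as the section ring of a normal surface $X$, with resolution $Y$.
\item We bound the contribution of each singular point of $X$ to the Euler characteristic of a reflexive sheaf.
\item We combine this with \ref{bog} to contradict \ref{euler}.
\end{enumerate}

(1) Put $Y=Y_0\times_CC'$, an \'etale cover of $Y_0$ of degree $\delta$. By \ref{kummer}(2), the preimage of each exceptional curve of $Y_0$ is a copy of $C'$ with conormal bundle $\OO(1)$. In particular $Y$ is connected. Since $\Frac(A)=\C(Y_0)(\omega_1)$, we see that $K_0=\C(Y)(\omega_1)$ is a field.

Let $X$ be the normalization of $X_0$ in $\C(Y)$. The ring $\bigoplus_{j\geq 0}H^0(X,h^j)$ is normal and finite over $A$, with quotient field $K_0$, so it equals $R_0$. The map $\nu:Y\to X$ contracts $N^2e^{3N-4}$ disjoint curves $E_\xi\simeq C'$ to points $\xi$, and is an isomorphism elsewhere. On $X$ and $Y$ we have $h^2=\delta e^{3N-3}$. Moreover
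\[\sigma(Y)=\delta\sigma(Y_0),\qquad E_\xi^2=-\delta e,\qquad K_Y\cdot E_\xi=(e-2)\delta e,\]
the last by adjunction, as $K_{C'}=\OO(e-3)$.

(2) Suppose that $\widehat{R_0}$ has an MCM module. Let $F$ be the sheaf given by \ref{euler} for $c=K_Y\cdot h/2h^2$, and let $r$ be its rank. Extend $F$ from $Y\setminus\bigcup E_\xi$ to a reflexive, hence locally free, sheaf $\cF$ on $Y$. The extensions across different $E_\xi$ can be chosen independently, so we may assume that \ref{local} applies to every $E_\xi$. As $F$ is reflexive, $\nu_*\cF\subseteq F$. By the projection formula, $\cF$ is semistable with respect to $h$, with the same slope as $F$. The Leray spectral sequence gives
\begin{equation}\label{leray}
\chi(F)=\chi(\cF)+\sum_\xi\lambda_\xi,\qquad\lambda_\xi=\len(F/\nu_*\cF)_\xi+\len(R^1\nu_*\cF)_\xi .
\end{equation}
Fix $\xi$ and put $\cG=\cF|_{E_\xi}$. Filtering $F_\xi$ by the order of pole along $E_\xi$ bounds the first length by $\sum_{k<0}h^0(\cG(k))$. The theorem on formal functions bounds the second by $\sum_{k\geq0}h^1(\cG(k))$. Write $\pi_*\cG=\bigoplus_{j=1}^{r\delta e}\OO(a_j)$. The summand $\OO(a)$ contributes $a(a+1)/2$ to the total of these two sums. Put
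\[\beta_\xi=\mu(\cG)-\frac{e-2}2 .\]
By the slope formula of \ref{fermat}, applied to the HN quotients of $\cG$, this is the mean of the numbers $a_j+\frac12$. Using \ref{local} we obtain
\begin{equation}\label{lambda}
\frac{\lambda_\xi}{r}\leq\frac{\delta e}{2}\Big(\Var(\pi_*\cG)+\beta_\xi^2-\frac14\Big)\leq\frac{\delta e}{2}\Big(\frac{e^2-4}{12}-\frac1{8e}+\beta_\xi^2\Big).
\end{equation}

(3) Let $\alpha=c_1(\cF)/r-K_Y/2$. Then $\alpha\cdot h=(\mu(F)-c)h^2$ and $\alpha\cdot E_\xi=\delta e\beta_\xi$. The classes $h$ and $E_\xi$ are mutually orthogonal, so the Hodge index theorem gives
\[\alpha^2\leq(\mu(F)-c)^2h^2-\delta e\sum_\xi\beta_\xi^2\leq\frac{h^2}4-\delta e\sum_\xi\beta_\xi^2 .\]
Insert this in \ref{bog} and add the inequalities (\ref{lambda}). The terms $\beta_\xi^2$ cancel, and $\delta e$ times the number of points $\xi$ equals $N^2h^2$. By (\ref{leray}) and \ref{kummer}(3),
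\begin{align*}
\frac{\chi(F)}{r\,h^2}&\leq\frac18-\frac18\Big(\frac{N^2(e^2-4)}3-N(e^2-1)+e^2\Big)+\frac{N^2}2\Big(\frac{e^2-4}{12}-\frac1{8e}\Big)\\
&=\frac{(N-1)(e^2-1)}8-\frac{N^2}{16e}.
\end{align*}
This is negative for $N\geq2e^3$, contradicting $\chi(F)\geq0$.
\QED

For $e=2$ the curve $C$ is a conic and has no non-trivial \'etale cover. The cone over it does have a double cover that is \'etale off the vertex, and this gives an example involving only square roots.

\begin{Proposition}\label{square}
Let $e=2$, $N=6$ and $K_0=\Frac(A)(\sqrt{U_3-U_1})$. Then $K_0/L_0$ is Galois of degree $2^{19}$, and its group is nilpotent of class two. If $R_0$ is the integral closure of $S_0$ in $K_0$, then $\widehat{R_0}$ has no MCM module.
\end{Proposition}
\demo Put $\theta=U_3-U_1$ and let $X$ be the normalization of $X_0$ in $\C(X_0)(\sqrt{\theta/\omega_1^6})$. We have $(U_3-U_1)(U_3+U_1)=U_2^2$, and the two factors vanish together only at the singular points. Hence $X\to X_0$ is \'etale over the smooth locus. By \ref{kummer}(1), over each of the $m=36\cdot2^{14}$ singular points it is the quotient map $\C^2\to\C^2/\pm1$. So $X$ is a smooth double cover of $X_0$, with $h^2=2^{16}$, and $R_0=\bigoplus_{j\geq0} H^0(X,h^j)$ as before.

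The blow-up of $X$ at the $m$ ramification points has signature $\sigma(X)-m$. It is a double cover of $Y_0$ branched along $m$ disjoint curves of self-intersection $-2$, so by \ref{signature} its signature is also $2\sigma(Y_0)+m$. By \ref{kummer}(3), $\sigma(Y_0)=-14\cdot2^{15}$. Therefore
\[\sigma(X)=2\sigma(Y_0)+2m=4\cdot2^{16}=4h^2 .\]
If $\widehat{R_0}$ had an MCM module, take $F$ as in \ref{euler} with $c=K_X\cdot h/2h^2$. It is a vector bundle, say of rank $r$. Then \ref{bog} and the Hodge index theorem give $\chi(F)/r\leq(h^2-\sigma(X))/8<0$, a contradiction. (Once $\sigma(X)$ is known, the criterion of \cite{OAI} also applies to this smooth surface.)

Every conjugate $\pm U_3\pm U_1$ of $\theta$ is $\theta$ times a square in $\Frac(A)$. So $K_0/L_0$ is Galois, and its group is a central extension of $(\Z/2)^{18}$ by $\Z/2$. It is not Abelian, by Roberts's theorem.
\QED

\section{Galois groups and radical towers}
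Throughout this section $R_0$ denotes one of the rings of \ref{etale} or \ref{square}, and $K_0$ its quotient field. Note that $R_0$ is \'etale over $S_0$ away from $\ell_1\cdots\ell_{3N}=0$. We first transfer these examples to mixed characteristic.

\begin{Lemma}\label{descent}
Let $V$ be a complete discrete valuation ring whose quotient field $k$ is embedded in $\C$. Let $K_1$ be a finite extension of $k(x,y,z)$ with $K_1\otimes_{k(x,y,z)}L_0\simeq K_0$. Put $S=V[[x,y,z]]$ and $L=\Frac(S)$. Then $K=K_1\otimes_{k(x,y,z)}L$ is a field, and it is obstructed over $S$.
\end{Lemma}
\demo The ring $K$ embeds in $K_0\otimes_{L_0}\Frac(\C[[x,y,z]])=\Frac(\widehat{R_0})$, so it is a field. Let $B$ be the integral closure of $k[x,y,z]$ in $K_1$. As $k$ has characteristic zero, $B\otimes_k\C$ is normal, and so equals $R_0$. Let $R$ be the integral closure of $S$ in $K$. Then $B\subseteq R\otimes_Vk$. An $S$-algebra map $R\to\Mat_n(S)$ would thus induce a $k[x,y,z]$-algebra map $B\to\Mat_n(\C[[x,y,z]])$, which extends $\C$-linearly to $R_0$. This is impossible by \ref{matrices}.
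\QED

Next we enlarge the Galois group at the cost of one variable.
\begin{Proposition}\label{patch}
Suppose that $K_0/L_0$ is Galois with group $\Gamma_0$. Then every finite group $\Gamma\supseteq\Gamma_0$ is the Galois group of an obstructed extension over $\C[[x_1,\dots,x_4]]$.
\end{Proposition}
\demo We first patch $\Spec R_0$ into a connected $\Gamma$-cover of a family of projective lines. We then pull this cover back to a power series ring, and show that an MCM module would yield one over $\widehat{R_0}$.

(1) View $x$ as a coordinate on $\PP^1$. Each $\ell_j$ involves $x$, so there is a polydisc $\Delta$ about the origin of the $(y,z)$-plane such that no $\ell_j$ vanishes on $\{|x|\geq1\}\times\Delta$. Put $D_1=\{|x|<2\}$ and $D_2=\{|x|>1\}\cup\{\infty\}$. Over $D_1\times\Delta$ take the analytic $\Gamma$-cover induced from the $\Gamma_0$-cover $\Spec R_0$. Over $(D_1\cap D_2)\times\Delta$ it is unramified, and so is determined by a monodromy element $\gamma\in\Gamma$.

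Choose a list of generators of $\Gamma$ whose product is $\gamma^{-1}$. Assigning them to loops around points with $2<|x|<\infty$, we get a connected branched $\Gamma$-cover of $D_2$ with monodromy $\gamma$ on $D_1\cap D_2$. Its product with $\Delta$ glues to the first cover, giving a finite analytic $\Gamma$-cover of $\PP^1\times\Delta$.

Put $T=\C[[y,z]]$. Reduce the direct image of the structure sheaf of this cover modulo the powers of $(y,z)$. By GAGA and Grothendieck's existence theorem, we obtain a coherent sheaf of algebras on $\PP^1_T$ with an action of $\Gamma$. Let $B$ be its ring of sections over $\Spec T[x]$. By construction,
\begin{equation}\label{stalk}
B\otimes_{T[x]}\C[[x,y,z]]\ \text{ is a product of copies of }\widehat{R_0}.
\end{equation}
Let $\mathfrak{q}=(y,z)T[x]$. The cover is unramified at a general point of the line $y=z=0$, so $B_{\mathfrak q}$ is an \'etale $\Gamma$-Galois algebra over $T[x]_{\mathfrak q}$. The induced cover of that line, with its branch points removed, is connected, because its part over $D_2$ is. So the closed fibre of $B_{\mathfrak q}$ is a field, and $B_{\mathfrak q}$ is a regular local ring. Hence $K_1=\Frac(B_{\mathfrak q})$ is a Galois extension of $L_1=\Frac(T[x])$ with group $\Gamma$.

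(2) Put $S=T[[u,\tau]]$ and $L=\Frac(S)$, and embed $T[x]$ in $S[1/\tau]$ by $x=u/\tau$. The substitution $u=\tau x$ embeds $L$ in $L_1((\tau))$. So $K=K_1\otimes_{L_1}L$ embeds in $K_1((\tau))$. It is therefore a field, Galois over $L$ with group $\Gamma$. Let $R$ be the integral closure of $S$ in $K$. Then $B$ maps to $R[1/\tau]$.

(3) Suppose there is an $S$-algebra map $R\to\Mat_n(S)$ with $n\geq1$. Put $k'=\C((\tau))$. The substitution $u=\tau x$ defines a $T[x]$-algebra map $S[1/\tau]\to k'[[x,y,z]]$, and we obtain a $T[x]$-algebra map $B\to\Mat_n(k'[[x,y,z]])$. It extends to the ring in (\ref{stalk}). The idempotent of one of the factors has nonzero image in $k'[[x,y,z]]^n$, and this image is free. We get an $S_0$-algebra map
\[R_0\to\Mat_{n'}(k'[[x,y,z]]),\qquad n'\geq1 .\]
Write $R_0=B_0\otimes_k\C$, where $k\subset\C$ is a countable field and $B_0$ is a finite $k[x,y,z]$-algebra. The field $k'$ has the cardinality of $\C$, so it embeds in $\C$ over $k$. This gives a $k[x,y,z]$-algebra map $B_0\to\Mat_{n'}(\C[[x,y,z]])$, which extends $\C$-linearly to $R_0$. By \ref{matrices} this is a contradiction, so $R$ has no MCM module.
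\QED

\begin{Theorem}\label{main}
\leavevmode
\begin{enumerate}
\item Let $G$ be a non-Abelian finite group of exponent $e$ and set $n=6e^3+3$.
\begin{enumerate}
\item Some subgroup of $G\times(\Z/e)^n$ is the Galois group of an obstructed extension over $\C[[x,y,z]]$. The same holds over $\Wp[[x,y,z]]$ for every prime $p\nmid |G|$.
\item Every finite group containing $G\times(\Z/e)^n$ is the Galois group of an obstructed extension over $\C[[x_1,\dots,x_4]]$. This applies to $G^m$ for all large $m$.
\end{enumerate}
\item Let $\mathcal{C}$ be a class of finite groups closed under finite direct products. No group in $\mathcal{C}$ is the Galois group of an obstructed extension over a complete regular local ring containing $\mathbb{Q}$ if and only if every group in $\mathcal{C}$ is Abelian.
\item Let $p$ be any prime and let $S$ be $\Wp[[x,y,z]]$ or $\C[[x,y,z]]$. There are linear forms $\ell_1,\dots,\ell_m\in S$ and an element $\theta\in S[\sqrt[p]{\ell_1},\dots,\sqrt[p]{\ell_m}]$ such that
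\[L(\sqrt[p]{\ell_1},\dots,\sqrt[p]{\ell_m})(\sqrt[p]{\theta})\]
is obstructed over $S$. One can take $m=18$ if $p=2$, and $m=6p^3+3$ if $p$ is odd.
\end{enumerate}
\end{Theorem}
\demo When a prime $p$ is given, put $V=\Wp$ and fix an embedding of $k=V[1/p]$ in $\C$. The field $k$ contains all roots of unity of order prime to $p$.

(1) Since $G$ is not Abelian, $e\geq3$. Choose non-commuting $g_1,g_2\in G$ and let $H=\langle g_1,g_2\rangle$. By Riemann's existence theorem there is a connected Galois cover $C_H\to\PP^1$ with group $H$, unramified outside $0,1,\infty$, with monodromy $g_1,g_2,(g_1g_2)^{-1}$. Its ramification indices divide $e$. The function $t=(u_1/u_3)^e$ makes $C$ an Abelian cover of $\PP^1$, with ramification index $e$ at every point over $0,1,\infty$ and unramified elsewhere. Let $C'$ be the smooth projective curve whose function field is the compositum of $\C(C)$ and $\C(C_H)$ over $\C(t)$. By Abhyankar's lemma $C'\to C$ is \'etale. Its degree is at least two, because $H$ is not Abelian.

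Apply \ref{etale} with $N=2e^3$ or $N=2e^3+1$. In $\Frac(A)$ we have $t=f_1/f_3\in L_0$. So $K_0$ is the compositum of the Galois extensions $L_0\cdot\C(C_H)$ and $\Frac(A)$ of $L_0$. It is therefore Galois, with group $\Gamma_0\subseteq H\times(\Z/e)^{3N}\subseteq G\times(\Z/e)^n$. Since $\widehat{R_0}$ is a domain, the group is unchanged by completion. This proves (a) over $\C[[x,y,z]]$.

Now let $p\nmid|G|$, and take the value of $N$ to be prime to $p$. The $\ell_j$ then have coefficients in $k$, and $k$ contains the $e$-th roots of unity. The ring $V$ is strictly Henselian. By Grothendieck's specialization theorem \cite[Expos\'e XIII, \S2]{SGA}, the schemes $\PP^1\setminus\{0,1,\infty\}$ over $V$ and over $\C$ have the same prime-to-$p$ fundamental group. The Galois cover $C'\to\PP^1$ has degree prime to $p$, so it descends to a Galois cover $C'_k\to\PP^1_k$. In it the subcover $C$ descends to the Fermat curve over $k$, since the latter comes from an \'etale cover of $\PP^1_V\setminus\{0,1,\infty\}$. Consequently
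\[K_1=k(x,y,z)(\omega_1,\dots,\omega_{3N})\otimes_{k(C)}k(C'_k)\]
satisfies $K_1\otimes_{k(x,y,z)}L_0\simeq K_0$, and is Galois over $k(x,y,z)$ with group $\Gamma_0$. The rest of (a) follows from \ref{descent}.

The first assertion of (b) follows from \ref{patch}. For each prime power exactly dividing $e$, the group $G$ has an element of that order. So $\Z/e$ embeds in a power of $G$, and $G\times(\Z/e)^n$ embeds in $G^m$ for all large $m$.

(2) If every group in $\mathcal C$ is Abelian, the integral closures in question are Cohen-Macaulay by Roberts's theorem \cite{Ro}. If $G\in\mathcal C$ is not Abelian, then $G^m\in\mathcal C$ for all $m\geq1$, and (1)(b) applies.

(3) Take $e=p$. If $p=2$, take $N=6$ and $\theta=U_3-U_1$, and use \ref{square}. If $p$ is odd, take $N=2p^3+1$ and
\[\theta=(U_3-U_1)(U_3-U_2)^{p-1}.\]
The function $g=(u_3-u_1)/(u_3-u_2)$ on $C$ has divisor $pQ_1-pQ_2$, where $Q_1=(1:0:1)$ and $Q_2=(0:1:1)$. It is not a $p$-th power, since $C$ has positive genus and so has no function of degree one. Hence $\sqrt[p]{g}$ defines a connected \'etale cover $C'\to C$ of degree $p$. As $\theta=g\cdot(U_3-U_2)^p$, the field $K_0$ of \ref{etale} is $\Frac(A)(\sqrt[p]{\theta})$. This proves (3) over $\C[[x,y,z]]$.

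In both cases $k$ contains the $N$-th roots of unity. After multiplying all the $\ell_j$ by a common power of $p^p$, we may assume that they have coefficients in $V$; this changes none of the fields. The tower $K_1=k(x,y,z)(\omega_1,\dots,\omega_{3N})(\sqrt[p]{\theta})$ has degree at most $p^{3N+1}$ over $k(x,y,z)$. Its compositum with $L_0$ is $K_0$, which has exactly this degree over $L_0$. So \ref{descent} applies, and the proof is complete.
\QED

\begin{rem}
The regularity of the base is as essential as the commutativity of the group. Any non-trivial finite group is the group of a connected \'etale Galois cover of $C$ when $e$ is large. By \ref{etale}, it is then the Galois group of a normal extension without MCM modules of the three-dimensional complete intersection $\widehat{A}$, and this extension is \'etale in codimension one. In \ref{square} the extension of $\widehat A$ has degree two and an isolated singularity.
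\end{rem}

\begin{rem}\label{open}
The obstruction comes from Bogomolov's inequality, and so from characteristic zero. In particular, the examples in mixed characteristic have dimension four and are detected after inverting $p$. Our method also needs the Abelian factor $(\Z/e)^n$, which supplies the roots of the individual forms $\ell_j$. We do not know whether every non-Abelian group $G$ itself, for instance $S_3$ or a non-Abelian group of order eight, is the Galois group of an obstructed extension. By \ref{main}(1)(b), no proof of existence for such a group in equal characteristic zero can extend to all of its powers.
\end{rem}

\end{document}
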